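# The largest Kazhdan–Lusztig d-invariant of the symmetric group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $d$-invariant of a Bruhat interval is, up to sign, the second coefficient of its $R$-polynomial. We prove that in $S_n$ it is at most $\frac n2L(n)$, where $L\le\log_2$ interpolates $\log_2$ linearly between powers of two. Whenever this bound is an integer, we construct a Boolean interval attaining it. For every $n$, this determines the largest $d$-invariant, the largest rank of a lattice interval, and the largest rank of a Boolean interval up to $O(\sqrt n\log n)$.

## 1. Introduction

For $u\le v$ in Bruhat order, put $\ell(u,v)=\ell(v)-\ell(u)$ and write
$$R_{u,v}(q)=q^{\ell(u,v)}-d(u,v)\,q^{\ell(u,v)-1}+\cdots .$$
The integer $d(u,v)$ is also the number of frozen variables in the cluster structure on the open Richardson variety [BGL]. A torus of this rank acts faithfully on the closed Richardson variety [BGS].

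Let $f(n)$ be the largest $d$-invariant in $S_n$. Let $\mathrm{lat}(n)$ and $\mathrm{bool}(n)$ be the largest ranks of intervals of $S_n$ that are lattices and Boolean lattices, respectively. Lattice intervals have $d=\ell$, so
$$\mathrm{bool}(n)\le \mathrm{lat}(n)\le f(n).$$
By [GKS], $\mathrm{lat}(n)$ is also the largest dimension of a toric Richardson variety for $\mathrm{GL}_n$.

### Previous results

- Reading [R] posed the problem of finding the largest Boolean intervals. He showed that $\mathrm{bool}(n)\ge n-1+\lfloor (n-2)/2\rfloor$.
- Ellenberg, Libedinsky, Plaza, Simental and Williamson [ELPSW] studied the problem of maximizing $d$. They constructed Boolean intervals of rank $k2^{k-1}$ in $S_{2^k}$, and raised the possibility that $f(n)=\mathrm{bool}(n)$.
- The recent preprint [O] proves $\mathrm{bool}(n)\le\frac n2\log_2n$, which determines $\mathrm{bool}(2^k)$. This bound concerns Boolean intervals. For lattice intervals, counting elements gives the bound $\log_2n!\sim n\log_2n$.

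### New results

For real $x$ with $2^k\le x\le 2^{k+1}$, where $k\ge0$ is an integer, define
$$L(x)=k-1+\frac{x}{2^k},\qquad \beta(x)=\frac x2L(x).$$
The function $L$ is increasing and concave, with $L(1)=0$ and $L(2x)=L(x)+1$.

**Theorem A.** For every $n$, we have $f(n)=\mathrm{lat}(n)\le\beta(n)$.

**Theorem B.** Suppose that $k\ge1$, that $2^k\le n\le 2^{k+1}$, and that $2^{k+1}$ divides $n^2$. Then $S_n$ has a Boolean interval of rank $\beta(n)$. Hence
$$\mathrm{bool}(n)=\mathrm{lat}(n)=f(n)=\beta(n).$$

The divisibility condition says exactly that $\beta(n)$ is an integer. It holds for $\Theta(\sqrt N)$ values $n\le N$. In particular $f(2^k)=k2^{k-1}$, so the hypercubes of [ELPSW] maximize $d$ among *all* Bruhat intervals. The first other cases are:

| $n$ | 12 | 24 | 40 | 48 | 56 |
|---|---|---|---|---|---|
| $\mathrm{bool}(n)=f(n)$ | 21 | 54 | 105 | 132 | 161 |

**Theorem C.** For all $n\ge2$,
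$$\beta(n)-\sqrt n\,(\log_2n+3)\le \mathrm{bool}(n)\le f(n)\le\beta(n).$$
Thus, if $\theta$ is the fractional part of $\log_2n$, all three functions equal
$$\frac n2\log_2n-\frac{1+\theta-2^\theta}{2}\,n+O(\sqrt n\log n).$$

Even for Boolean intervals, this improves the bound of [O] by a term linear in $n$ whenever $\theta$ stays away from $0$ and $1$. It also shows that the new linear term is the correct one. Section 7 gives the leading term in type $B$. We do not decide whether $f(n)=\mathrm{bool}(n)$ for every $n$.

### Method

Recursion (2) below shows that, in any interval, $d$ counts the appended letters that cannot land next to a copy of themselves. A similar condition appears in Tenner's study of Boolean structure [T, §4].

We turn this count into linear algebra by splitting each simple root into independent copies (§3). This reduces the problem to lattice intervals, which give sequences of two-coloured forests. A logarithmic potential, in the spirit of Sleator and Tarjan [ST], bounds how often the trees of these forests can merge (§§4–5). The construction in §6 extends the dyadic blocks of [ELPSW] to non-dyadic tilings.

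## 2. Conventions and quoted results

We use the lifting property and other standard facts on Bruhat order from [BB], including the following.

- An interval of length two has exactly two middle elements.
- Any two maximal chains of an interval are connected by changing one element at a time. This follows from shellability.
- If $u\le v$ both have the right ascent $s$, then some maximal chain of $[u,v]$ consists of elements with right ascent $s$ [BB, Theorem 2.5.5].

For $x\in S_n$ and $0\le i,j\le n$, put
$$x[i]=\{x(1),\dots,x(i)\},\qquad r_x(i,j)=|x[i]\cap[j]|.$$
Then $x\le y$ if and only if $r_x\ge r_y$ everywhere. Suppose $y$ arises from $x$ by exchanging the entries $a=x(p)<b=x(p')$, where $p<p'$. Then
$$r_x-r_y\ \text{ is the indicator function of }\ \{(i,j):p\le i<p',\ a\le j<b\}.\tag{1}$$

Let $u\le v$, and let $s$ be a simple reflection with $u<us$ and $v<vs$. In any Coxeter group, $R_{us,vs}=R_{u,v}$ and $R_{u,vs}=(q-1)R_{u,v}+qR_{us,v}$. Therefore
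$$d(us,vs)=d(u,v),\qquad d(u,vs)=d(u,v)+\begin{cases}0&\text{if }us\le v,\\1&\text{if }us\not\le v.\end{cases}\tag{2}$$
By lifting, every interval whose top has right descent $s$ has the form $[us,vs]$ or $[u,vs]$. Also, $us\le v$ holds exactly when some element of $[u,v]$ has a reduced word ending in $s$. This resembles Tenner's collision of a generator with itself.

**Coloured trees.** A *coloured tree* on a nonempty finite set $X$ is a finite tree with two kinds of vertices. The elements of $X$ are the *terminals* and have degree one. The other vertices are *internal* and are black or white. If $|X|\ge2$, internal vertices have degree at least two. If $|X|=1$, the tree is a single edge joining the terminal to an internal vertex.

An orientation is *perfect* if every white vertex has exactly one incoming edge and every black vertex has exactly one outgoing edge. The sets of terminals that are sources in perfect orientations are the bases of a matroid $M(T)$, as in Postnikov's theory of plabic graphs. For $|X|=1$, it is a loop if the internal vertex is black and a coloop if it is white. A *forest matroid* is a direct sum of matroids $M(T)$. We identify a matroid with its set of bases.

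We quote three results.

**(Q1)** [BGS, Theorem 1.8; see also GKS, Theorem 1.2] An interval $[u,v]$ of $S_n$ is a lattice if and only if $d(u,v)=\ell(u,v)$, if and only if its closed Richardson variety is toric.

**(Q2)** [GKS, §§1, 3] If these conditions hold, then every
$$M_i(u,v)=\{x[i]:x\in[u,v]\}$$
is a forest matroid. In their language, the reduced plabic graph of this positroid is a forest.

**(Q3)** (Cunningham–Edmonds; see [Ox, Theorem 8.3.10].) A connected matroid has a unique tree decomposition by 2-sums into circuits, cocircuits and 3-connected matroids in which no two circuits and no two cocircuits are adjacent.

For a matroid $M$, let $V(M)$ be the span of the differences $\mathbf 1_K-\mathbf 1_{K'}$ of indicator vectors of bases. We use the standard fact that $V(M)$ consists of the vectors whose coordinates sum to zero on each connected component of $M$.

## 3. The d-invariant as a rank

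Fix an interval $[u,v]$ of $S_n$. Call a cell $(i,j)$ *active* if $r_u(i,j)>r_v(i,j)$. A *run* is a maximal set of active cells of the form $\{(i,j):i_0\le i\le i_1\}$, with $j$ fixed. Let $\mathcal E$ be the real vector space whose basis is the set of runs.

For a cover $x\lessdot y$ in $[u,v]$, the rectangle in (1) consists of active cells. It meets exactly one run in each column $j$ with $a\le j<b$. Define the *weight* $\mathrm{wt}(x,y)\in\mathcal E$ to be the sum of these runs.

Put $\alpha_j=e_j-e_{j+1}\in\mathbb R^n$. Sending each run in column $j$ to $\alpha_j$ sends $\mathrm{wt}(x,y)$ to the root $e_a-e_b$. In the other direction, let $\iota_i$ be the linear map sending $\alpha_j$ to the run containing $(i,j)$, or to $0$ if that cell is inactive. Then
$$\iota_i(\mathbf 1_{x[i]}-\mathbf 1_{y[i]})=\begin{cases}\mathrm{wt}(x,y)&\text{if }p\le i<p',\\0&\text{otherwise.}\end{cases}\tag{3}$$

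Every run of a subinterval lies in a run of $[u,v]$. This gives a linear *comparison map* from the space of the subinterval to $\mathcal E$, and this map preserves weights.

**Lemma 1.** In a subinterval $[x,z]$ of length two, the four weights span a plane. Any two covers sharing an element give a basis of that plane.

*Proof.* Let $w_1,w_2$ be the weights along one maximal chain. By (3),
$$\iota_i(\mathbf 1_{x[i]}-\mathbf 1_{z[i]})=\gamma_1(i)w_1+\gamma_2(i)w_2,$$
where $\gamma_1,\gamma_2$ are distinct nonzero $0/1$ vectors, hence linearly independent. As $i$ varies, the left sides therefore span $\langle w_1,w_2\rangle$. So this space is the same for both chains. Two covers sharing an element have distinct positive roots, so their weights are independent. ∎

For $[x,z]\subseteq[u,v]$, let $\Lambda(x,z)\subseteq\mathcal E$ be the span of the weights of all covers in $[x,z]$. By Lemma 1, the weights along any one maximal chain of $[x,z]$ already span it.

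**Proposition 2.** $d(u,v)=\dim\Lambda(u,v)$.

This is an explicit linear counterpart of the description of $d$ by diamond-generating sets in [P, BGL].

*Proof.* Both sides vanish for $[e,e]$, so it suffices to check (2) for the right side. Let $s=s_i$ be a right ascent of both $u$ and $v$, where $u\le v$. Put
$$I=[u,v],\qquad I'=[us,vs],\qquad J=[u,vs].$$
Outside row $i$, these intervals have the same active cells. For a column $j$, set
$$A=r_u(i-1,j)+r_u(i+1,j),\qquad B=r_v(i-1,j)+r_v(i+1,j),$$
so that $A\ge B$. At the cell $(i,j)$ we have
$$r_u=\lceil A/2\rceil,\quad r_{us}=\lfloor A/2\rfloor,\quad r_v=\lceil B/2\rceil,\quad r_{vs}=\lfloor B/2\rfloor .$$
If both cells $(i\pm1,j)$ are active, then $A\ge B+2$, and $(i,j)$ is active in all three intervals. Hence distinct runs of $I$, or of $I'$, lie in distinct runs of $J$. Both comparison maps are therefore injective, and we may compute all three dimensions in the space of $J$.

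Choose a chain $u=x_0\lessdot\dots\lessdot x_m=v$ with $x_h<x_hs$ for all $h$, and put $c_h=\mathrm{wt}(x_h,x_hs)$. The elements $x_hs$ form a maximal chain of $I'$. Using maximal chains of $J$, we get
$$\Lambda(J)=\Lambda(I)+\mathbb Rc_m=\Lambda(I')+\mathbb Rc_0 .$$
Lemma 1, applied successively to the intervals $[x_h,x_{h+1}s]$, gives $c_m\in\Lambda(I)+\mathbb Rc_0$ and $c_0\in\Lambda(I')+\mathbb Rc_m$. Thus also
$$\Lambda(J)=\Lambda(I)+\mathbb Rc_0=\Lambda(I')+\mathbb Rc_m .$$

If $us\le v$, then $c_0\in\Lambda(I)$ and $c_m\in\Lambda(I')$, so the three spaces coincide.

If $us\not\le v$, then $r_{us}(i,j)<r_v(i,j)$ for some $j$. This forces $A=B$, with $A$ odd. So $\{(i,j)\}$ is a run of $J$, and this cell is inactive in $I$ and $I'$. The coordinate of this run vanishes on $\Lambda(I)$ and $\Lambda(I')$, and equals $1$ on $c_0$ and $c_m$. Hence $\dim\Lambda(J)=\dim\Lambda(I)+1=\dim\Lambda(I')+1$. ∎

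The analogue of the next lemma for ordinary roots is due to Gao and Hodges [GH].

**Lemma 3.** There is $w\in[u,v]$ with $d(w,v)=\ell(w,v)=d(u,v)$.

*Proof.* We claim that if $x\in[u,v]$ and $\ell(x,v)>\dim\Lambda(x,v)$, then some atom $y$ of $[x,v]$ has $\Lambda(y,v)=\Lambda(x,v)$.

Use induction on $\ell(x,v)$, and suppose no such atom exists. Then $\Lambda(y,v)$ has codimension one in $\Lambda(x,v)$ for every atom $y$. Fix an atom $y$ and put $U=\Lambda(y,v)$. Since $\ell(y,v)>\dim U$, induction gives an atom $z$ of $[y,v]$ with $\Lambda(z,v)=U$.

Let $y'$ be the other middle element of $[x,z]$. The space $\Lambda(y',v)$ contains $U$ and has the same dimension, so it equals $U$. Thus $U$ contains $\mathrm{wt}(y,z)$ and $\mathrm{wt}(y',z)$. By Lemma 1 it contains $\mathrm{wt}(x,y)$. Then $\Lambda(x,v)=U$, a contradiction. This proves the claim.

Applying the claim repeatedly, starting from $u$, gives $w$ with
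$$\ell(w,v)=\dim\Lambda(w,v)=d(u,v).$$
Now apply Proposition 2 to $[w,v]$ with its own runs. The comparison map gives $d(w,v)\ge\dim\Lambda(w,v)$, and a maximal chain gives $d(w,v)\le\ell(w,v)$. ∎

**Lemma 4.** With $V_i=V(M_i(u,v))$,
$$d(u,v)\le\sum_{i=1}^n\big(\dim V_i-\dim(V_{i-1}\cap V_i)\big).$$

*Proof.* For $x\in[u,v]$,
$$\mathbf 1_{u[i]}-\mathbf 1_{x[i]}=\sum_j\big(r_u(i,j)-r_x(i,j)\big)\alpha_j .$$
So a vector of $V_i$ involves $\alpha_j$ only if $(i,j)$ is active. It follows that $\iota_{i-1}$ and $\iota_i$ agree on $V_{i-1}\cap V_i$.

By (3), $\Lambda(u,v)\subseteq\sum_i\iota_i(V_i)$. Add these spaces in order, starting with $V_0=0$. The $i$th raises the dimension by at most $\dim V_i-\dim(V_{i-1}\cap V_i)$. ∎

## 4. A potential on forest matroids

Let $T$ be a coloured tree with $N\ge2$ terminals. For $1\le z\le N-1$, define
$$H(z)=\begin{cases}L(z)-L(N/2)&\text{if }z\le N/2,\\ L(N/2)-L(N-z)&\text{if }z\ge N/2.\end{cases}$$
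Note that $H(N-z)=-H(z)$. The *branches* at an internal vertex $y$ are the components of $T-y$. Write $|C|$ for the number of terminals in a branch $C$. Set
$$\Phi(T)=L(N)+\sum_{y\text{ black}}\Big((\deg y-2)L(N/2)+\sum_{C\text{ branch at }y}H(|C|)\Big).\tag{4}$$
For $N=1$, set $\Phi=2$ for a loop and $\Phi=0$ for a coloop.

**Lemma 5.** The matroid $M(T)$ is connected, and $\Phi(T)$ depends only on $M(T)$.

*Proof.* We may assume $N\ge2$. Consider two operations: suppressing an internal vertex of degree two, and contracting an edge between internal vertices of the same colour. Both preserve $M(T)$. Both preserve $\Phi(T)$, because $H(z)+H(N-z)=0$.

Apply them as long as possible, and call the result *reduced*. If $N=2$, it is a single edge and $M(T)=U_{1,2}$. If $N\ge3$, internal degrees are at least three and adjacent internal vertices have different colours. Label a white vertex of degree $m$ by the cocircuit $U_{1,m}$, and a black one by the circuit $U_{m-1,m}$.

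A perfect orientation chooses a basis at each internal vertex, namely its incoming edges, so that every internal edge is chosen at exactly one end. This is the rule for the bases of an iterated 2-sum. Hence $M(T)$ is connected, and by (Q3) it determines the reduced tree. ∎

We extend $\Phi$ to forest matroids by summing over components.

Now root $T$ at an internal vertex $\rho$. Let $m(y)$ be the number of terminals at or below a vertex $y$, and define
$$\Psi(T,\rho)=\sum_{y\text{ black}}\Big(\sum_{c\text{ child of }y}L(m(c))-L(m(y))\Big).$$
The next lemma is the central estimate. It lets us change the root of a tree at no cost.

**Lemma 6.** Let $T$ have $N$ terminals.

(a) If $\rho$ is white, then $\Phi(T)\le\Psi(T,\rho)+L(N)$.

(b) If $\rho$ is black, then $\Phi(T)\ge\Psi(T,\rho)+2$.

*Proof.* For $N=1$ we have $\Psi=0$, and both statements are equalities. Let $N\ge2$ and put
$$E(z)=H(z)+L(N/2)-L(z).$$
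Then $E(z)=0$ for $z\le N/2$, and $E(z)=2L(N/2)-L(z)-L(N-z)$ for $z\ge N/2$. By concavity, $E$ is nonnegative and nondecreasing.

The summand in (4) of a black vertex $y\ne\rho$ equals
$$\sum_{c\text{ child of }y}(L+E)(m(c))-(L+E)(m(y)).$$
The summand of a black root equals
$$\sum_{c\text{ child of }\rho}(L+E)(m(c))-2L(N)+2.$$

The non-root vertices with $m(y)>N/2$ form a descending path $y_1,\dots,y_t$ starting at a child of $\rho$, where possibly $t=0$. Put $E_h=E(m(y_h))$ and $E_{t+1}=0$, so that $E_1\ge\dots\ge E_{t+1}=0$. Then
$$\varepsilon:=\sum_{h:\ y_h\text{ black}}(E_h-E_{h+1})\quad\text{satisfies}\quad0\le\varepsilon\le E_1 .$$
Adding up the summands gives
$$\Phi(T)=\begin{cases}\Psi(T,\rho)+L(N)-\varepsilon&\text{if }\rho\text{ is white},\\ \Psi(T,\rho)+2+E_1-\varepsilon&\text{if }\rho\text{ is black}.\end{cases}$$
Both inequalities follow. ∎

**Lemma 7.** Let $G$ be a forest matroid on $[n]\sqcup\{*\}$ in which $*$ is neither a loop nor a coloop. Put $M^-=G/*$ and $M^+=G\setminus *$, and let
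$$g=\dim V(M^+)-\dim\big(V(M^-)\cap V(M^+)\big).$$
Then $M^-$ and $M^+$ are forest matroids, and
$$2g+2\le L(n)+\Phi(M^-)-\Phi(M^+).$$

*Proof.* Components of $G$ not containing $*$ contribute neither to $g$ nor to the difference of potentials, so we discard them. The remaining tree has $N+1$ terminals with $1\le N\le n$. We prove the inequality with $L(N)$ in place of $L(n)$.

If $N=1$, then $M^-$ is a loop, $M^+$ is a coloop, and $g=0$. Equality holds.

Let $N\ge2$ and take the tree to be reduced. Let $\rho$ be the neighbour of $*$. Erase $*$ to obtain a tree $T$ rooted at $\rho$, with children $c_1,\dots,c_a$, where $a\ge2$.

If $c_h$ is internal, let $T_h$ be the subtree rooted at $c_h$. If $c_h$ is a terminal, let $T_h$ be the one-terminal tree on $c_h$ whose root has the colour opposite to $\rho$. In both cases the root of $T_h$ has the colour opposite to $\rho$. Let $N_h$ be the number of terminals of $T_h$, and $\Psi_h$ its value of $\Psi$.

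*Case 1: $\rho$ is white.* If $*$ is a source, all other edges at $\rho$ point away from $\rho$. If $*$ is a sink, the remaining edges form a perfect orientation of $T$. Hence
$$M^-=\bigoplus_hM(T_h),\qquad M^+=M(T),\qquad g=a-1 .$$
Since $\Psi(T,\rho)=\sum_h\Psi_h$, Lemma 6 gives
$$\Phi(M^+)\le L(N)+\sum_h\Psi_h\le L(N)+\Phi(M^-)-2a .$$

*Case 2: $\rho$ is black.* In the same way,
$$M^-=M(T),\qquad M^+=\bigoplus_hM(T_h),\qquad g=0 .$$
Lemma 6 gives
$$\Phi(M^+)\le\sum_h\big(\Psi_h+L(N_h)\big)=\Psi(T,\rho)+L(N)\le\Phi(M^-)-2+L(N).$$
This proves the lemma. ∎

## 5. Proof of Theorem A

Lemma 3 and (Q1) give $f(n)=\mathrm{lat}(n)$. They also reduce the upper bound to intervals with $d(u,v)=\ell(u,v)$. Fix such an interval and write $M_i=M_i(u,v)$.

Fix $i\in[n]$. For $x\in S_n$, let $\hat x\in S_{n+1}$ be obtained by inserting the value $n+1$ in position $i+1$. Then
$$[\hat u,\hat v]=\{\hat x:x\in[u,v]\}.$$
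Indeed, column $n$ of the rank function forces the position of $n+1$, and on columns $j\le n$ the array $r_{\hat x}$ is $r_x$ with row $i$ repeated.

The pair $(\hat u,\hat v)$ arises from $(u,v)$ by right multiplication by $s_n,\dots,s_{i+1}$ in turn, each a common ascent. So it has the same $d$-invariant and the same length. Next, $s_i$ is a common ascent of $\hat u$ and $\hat v$, and $\hat us_i\not\le\hat v$ because
$$r_{\hat us_i}(i,n)=i-1<i=r_{\hat v}(i,n).$$
By (2), the interval $[\hat u,\hat vs_i]$ again has $d=\ell$. By lifting, its elements are the $\hat x$ and $\hat xs_i$ with $x\in[u,v]$. So by (Q2),
$$G=M_i(\hat u,\hat vs_i)=M_i\cup\{K\cup\{n+1\}:K\in M_{i-1}\}$$
is a forest matroid. The element $*=n+1$ is neither a loop nor a coloop, and $G/*=M_{i-1}$ and $G\setminus *=M_i$.

Apply Lemma 7 for $i=1,\dots,n$ and add. With Lemma 4 this gives
$$2d(u,v)+2n\le nL(n)+\Phi(M_0)-\Phi(M_n).$$
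The matroid $M_0$ consists of $n$ loops and $M_n$ of $n$ coloops. Thus $\Phi(M_0)=2n$ and $\Phi(M_n)=0$, and $d(u,v)\le\beta(n)$. ∎

## 6. Boolean intervals from tilings

A *tile* is a product $P\times Q$ of nonempty intervals of $[n]$. We regard $P$ as a set of positions and $Q$ as a set of values. Suppose $P=P^-\sqcup P^+$ and $Q=Q^-\sqcup Q^+$ are divisions into nonempty lower and upper intervals. The corresponding *flip* on $P\times Q$ replaces two tiles of a tiling by two others:
$$P^-\times Q,\ \ P^+\times Q\quad\longmapsto\quad P\times Q^-,\ \ P\times Q^+ .$$
A *scheme* of size $n$ is a sequence of flips that transforms the tiling of $[n]^2$ by the tiles $\{p\}\times[n]$ into the tiling by the tiles $[n]\times\{a\}$.

**Proposition 8.** If there is a scheme of size $n$ with $F$ flips, then $S_n$ has a Boolean interval of rank $F$.

*Proof.* Let $\mathcal D$ be the set of permutations whose graph has exactly one point in every tile that occurs in the scheme.

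*Parametrization.* Assign a bit to each flip, and put a token $p$ in the tile $\{p\}\times[n]$. At a flip with bit $0$, move the token of $P^\pm\times Q$ to $P\times Q^\pm$. At a flip with bit $1$, move it to $P\times Q^\mp$. Token $p$ ends in some tile $[n]\times\{x(p)\}$, which defines a permutation $x$.

Along a token's route, position intervals grow and value intervals shrink. So $(p,x(p))$ lies in every tile visited by token $p$, and $x\in\mathcal D$. Conversely, every $x\in\mathcal D$ arises in this way, by letting the tokens follow the points of its graph.

*Changing one bit.* For a flip $\varphi$ on $P\times Q$, define its *centre* to be $(\max P^-,\max Q^-)$, and put
$$\mathrm{Int}(\varphi)=\{(i,j):i,i+1\in P\text{ and }j,j+1\in Q\}.$$
Changing the bit of $\varphi$ from $0$ to $1$ exchanges two values $x(p)\in Q^-$ and $x(p')\in Q^+$, where $p\in P^-$ and $p'\in P^+$. By (1), this raises $x$ in Bruhat order, lowers $r_x$ by one at the centre, and changes $r_x$ only on $\mathrm{Int}(\varphi)$.

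Let $(i,j)\in\mathrm{Int}(\varphi)$, and consider any tile meeting $\{i,i+1\}\times\{j,j+1\}$. Over time, the tile containing a fixed point has a growing position interval and a shrinking value interval. Therefore:

- if the tile is present at some time before $\varphi$, its value interval contains both $j$ and $j+1$;
- if it is present at some time after $\varphi$, its position interval contains both $i$ and $i+1$.

*The order on $\mathcal D$.* The centre of another flip $\varphi'$ cannot lie in $\mathrm{Int}(\varphi)$. To see this, apply the first statement to an output tile of $\varphi'$ if $\varphi'$ is earlier, and the second to an input tile if it is later.

Hence $r_x$ at the centre of a flip equals a constant minus the bit of that flip. It follows that the parametrization is a poset isomorphism $\{0,1\}^F\to\mathcal D$. Let $u$ and $v$ be the least and greatest elements of $\mathcal D$.

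*$\mathcal D$ is an interval.* The number of points of $x$ in a tile $P'\times Q'$ is an alternating sum of $r_x$ over the four corners
$$\{\min P'-1,\max P'\}\times\{\min Q'-1,\max Q'\}.$$
By the two statements above, no corner of a tile of the scheme lies in any $\mathrm{Int}(\varphi)$. So $r_u=r_v$ at all these corners, and every $x\in[u,v]$ has the same values there. Thus $x$ has one point in every tile, and $[u,v]=\mathcal D$. ∎

To build optimal schemes we need a parity lemma.

**Lemma 9.** Let $0\le s\le m$ with $s$ even. There is a set $S\subseteq[m]^2$ with exactly $s$ cells in each row and column and with the following property. Each cell outside $S$ is preceded by an even number of cells of $S$ in its row, or by an even number in its column.

*Proof.* If $s=0$, take $S$ empty. If $m$ is even, take a circulant $0/1$ matrix of order $m/2$ with line sums $s/2$, and replace each entry by a constant $2\times2$ block. Now let $m$ be odd and $s>0$. Put $h=m-s\ge1$ and use induction on $m$.

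*Case $s\ge2h$.* Let $S'$ be a solution for $(m-2h,s-2h)$. With block sizes $h,h,m-2h$, take
$$S=\begin{pmatrix}\mathbf 1&0&\mathbf 1\\0&\mathbf 1&\mathbf 1\\ \mathbf 1&\mathbf 1&S'\end{pmatrix},$$
where $\mathbf 1$ denotes an all-ones block. The upper zero block has no cells of $S$ above it, and the other has none to its left. In the block $S'$, all parities are unchanged.

*Case $s<2h$.* Here $h\ge2$, so $s\le m-2$. Also $3s/2<m$. Let $\delta_c=1$ for $c\le s$ and $\delta_c=0$ otherwise. Choose integers $z_1,\dots,z_m\ge0$, vanishing at even indices, with
$$\delta_c+z_c\le2,\qquad z_m\ge1,\qquad \sum_cz_c=s.$$
This is possible because the odd indices have total capacity $m+1-s/2\ge s$.

Fill the first and last rows so that together they have $\delta_c+z_c$ cells in column $c$. These numbers sum to $2s$. Sharing equally the columns where the number is $1$ gives each of the two rows $s$ cells.

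We fill the other rows with horizontal dominoes. Put $Z_c=z_1+\dots+z_c$ and
$$y_c=\begin{cases}Z_c&\text{for $c$ even},\\ s-Z_c-\delta_c&\text{for $c$ odd}.\end{cases}$$
Then $y_0=y_m=0$, all $y_c$ are nonnegative because $z_m\ge1$, and
$$y_{c-1}+y_c=s-\delta_c-z_c .$$
List $y_c$ copies of the domino $\{c,c+1\}$, in increasing order of $c$. There are $(m-2)s/2$ dominoes. Deal them cyclically to the $m-2$ middle rows.

The dominoes containing a given column are consecutive in the list and number at most $s\le m-2$, so they go to different rows. Thus all line sums equal $s$.

In a middle row, every empty cell has an even number of cells of $S$ to its left. An empty cell of the first or last row has $0$ or $s$ cells of $S$ above it. ∎

### Proof of Theorem B

We use the usual *butterfly*. Let $K=2^j$ with $j\ge1$, and divide each of two intervals $P,Q$ into $K$ consecutive nonempty parts. Start with the $K$ tiles (part of $P$) $\times\,Q$.

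In round $t=1,\dots,j$, group the parts of $P$ into consecutive blocks of $2^t$, and those of $Q$ into consecutive blocks of $2^{j-t+1}$. Flip every product of two blocks, dividing each block into its first and second halves of parts. Each round consists of $K/2$ disjoint flips. We end with the tiles $P\,\times$ (part of $Q$).

**Odd $k$.** Let $k=2j-1$. Then $n=mK$ with $K/2\le m\le K$. Divide $[n]$ into consecutive intervals $A_1,\dots,A_m$ of size $K$. Take $S$ from Lemma 9 with $s=2m-K$, so that $s+2(m-s)=K$.

*Phase 1.* Run a butterfly on each strip $A_a\times[n]$. Its position parts are singletons. Its value parts are the intervals $A_b$ with $(a,b)\in S$, and the two halves of each $A_b$ with $(a,b)\notin S$.

*Phase 2.* Run a butterfly on each strip $[n]\times A_b$. Its value parts are singletons. Its position parts are the intervals $A_a$ with $(a,b)\in S$, and the two halves of each $A_a$ with $(a,b)\notin S$.

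If $(a,b)\in S$, the square $A_a\times A_b$ is a single tile both at the end of Phase 1 and at the start of Phase 2. If $(a,b)\notin S$, Phase 1 leaves the square halved by values, while Phase 2 needs it halved by positions. We repair each such mismatch by omitting one flip.

- Suppose an even number of cells of $S$ precede $(a,b)$ in row $a$. Then the last round of Phase 1 contains the flip on $A_a\times A_b$. Omit it, which leaves the square halved by positions.
- Otherwise an even number precede it in column $b$. Then the first round of Phase 2 contains the flip on $A_a\times A_b$. Omit it, since its output tiles are already present.

There are $m(m-s)=n-m^2$ omissions. The result is a scheme with
$$2m\cdot\frac{jK}{2}-(n-m^2)=(j-1)n+m^2=\beta(n)$$
flips.

**Even $k$.** Let $k=2j$. Then $2^{j+1}$ divides $n$, so the odd case applies to $n/2$. First flip each rectangle $\{2p-1,2p\}\times[n]$, cutting the values in half. Then run the scheme for $n/2$ in each half, treating pairs of positions as single positions. This uses $n/2+2\beta(n/2)=\beta(n)$ flips.

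Proposition 8 and Theorem A complete the proof. ∎

**Example.** For $n=12$, let the complement of $S$ in $[3]^2$ be $\{(1,2),(2,1),(3,3)\}$. The construction gives
$$u=(1,7,5,9,3,6,2,11,4,10,8,12),\qquad v=(12,6,8,4,10,2,7,3,11,5,9,1).$$
These have lengths $20$ and $41$, and $[u,v]$ is Boolean of rank $21$.

### Proof of Theorem C

Let $2^k\le n<2^{k+1}$, and let $n_0$ be the largest multiple of $2^{\lceil(k+1)/2\rceil}$ that is at most $n$. Then $n_0\ge2^k$ and $n-n_0\le2\sqrt n$. Since $S_{n_0}$ is a standard parabolic subgroup of $S_n$, Theorem B gives $\mathrm{bool}(n)\ge\beta(n_0)$.

On $[2^k,2^{k+1}]$, the derivative of $\beta$ is at most $(k+3)/2$. Hence $\beta(n)-\beta(n_0)\le\sqrt n\,(k+3)$. The upper bound is Theorem A. Finally, $L(n)=\log_2n-(1+\theta-2^\theta)$. ∎

## 7. Type B

**Corollary 10.** Every interval of the hyperoctahedral group $B_n$ has $d$-invariant at most $\beta(n)+n$. Hence its largest $d$-invariant and its largest rank of a Boolean interval both equal $\frac n2\log_2n+O(n)$.

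*Proof.* Realize $B_n$ inside $S_{2n}$, with generators $t_0=s_n$ and $t_i=s_{n-i}s_{n+i}$ for $1\le i<n$. Its Bruhat order is the induced one [BB, §8.1]. Write $d_B$ and $d_A$ for the invariants in the two groups, and put $\nu(v)=n-r_v(n,n)\le n$. We prove by (2) that
$$2d_B(u,v)\le d_A(u,v)+\nu(v).$$

Let $t$ be a common right ascent of $u\le v$. Passing to $(ut,vt)$ changes neither invariant and does not decrease $\nu$. Passing to $(u,vt)$ decreases neither $d_A$ nor $\nu$, and it raises $d_B$, by one, only if $ut\not\le v$. So suppose $ut\not\le v$.

If $t=t_0$, both $d_A$ and $\nu$ rise by one. If $t=t_i$ with $i\ge1$, then $r_{ut}<r_v$ somewhere in row $n-i$ or row $n+i$, and hence in both rows by central symmetry. Thus $us_{n-i}\not\le v$ and $us_{n+i}\not\le vs_{n-i}$, so $d_A$ rises by two. This proves the inequality.

Theorem A now gives $2d_B\le\beta(2n)+n=2\beta(n)+2n$. The lower bound follows from Theorem C applied to the parabolic subgroup $S_n$. Boolean intervals have $d=\ell$ in type $B$ as well [BGS, Theorem 1.8]. ∎

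## References

- [BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- [BGL] G. Barkley, C. Gaetz and T. Lam, *Combinatorial invariance for the coefficient of q in Kazhdan–Lusztig polynomials*, arXiv:2601.07793.
- [BGS] L. Bossinger, M. Gorsky and J. Simental, *Torus actions on compactified braid varieties and polytopality of subword complexes*, arXiv:2609.12414.
- [ELPSW] J. Ellenberg, N. Libedinsky, D. Plaza, J. Simental and G. Williamson, *Bruhat intervals that are large hypercubes*, arXiv:2601.01235.
- [GH] Y. Gao and R. Hodges, *Orbit structures and complexity in Schubert and Richardson varieties*, arXiv:2405.13774.
- [GKS] E. Gorsky, S. Kim and M. Sherman-Bennett, *Unexpected toric Richardson varieties*, arXiv:2603.29260.
- [O] *The dyadic Bruhat hypercubes are optimal*, arXiv:2612.04841. Our comparison is with the result stated in its abstract; the full text was unavailable to us, and no proof here depends on it.
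- [Ox] J. Oxley, *Matroid Theory*, second edition, Oxford University Press, 2011.
- [P] L. Patimo, *A combinatorial formula for the coefficient of q in Kazhdan–Lusztig polynomials*, Int. Math. Res. Not. (2021).
- [R] N. Reading, *On the structure of Bruhat order*, Ph.D. thesis, University of Minnesota, 2002.
- [ST] D. Sleator and R. Tarjan, *Self-adjusting binary search trees*, J. ACM 32 (1985), 652–686.
- [T] B. E. Tenner, *Interval structures in the Bruhat and weak orders*, arXiv preprint, January 2020.
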